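\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\newcommand\C{{\mathbb C}}
\newcommand\M{{\mathcal M}}
\newcommand\dee{\partial}
\newcommand\Om{\Omega}
\newcommand\Obar{\overline{\Omega}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[The Dirichlet problem on quadrature domains]
{The Dirichlet problem on quadrature domains\\
without kernel functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bell proved that the harmonic extension of rational boundary data to
an $n$-connected area quadrature domain without cusps is an algebraic
function plus a linear combination of $n-1$ fixed functions made of
abelian integrals and logarithms.  His proofs rest on the theory of
the Szeg\H o and Garabedian kernels.  We give a short proof of the
full theorem, and of its version for general smooth domains, that uses
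no kernel function of the domain.  The idea is to cancel periods by
subtracting $n-1$ simple fractions from the boundary data.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

On the unit disc, the Dirichlet problem with rational data is an
exercise in partial fractions.  One replaces $\bar z$ by $1/z$, keeps
the terms with poles outside the disc, and reflects the others.  An
area quadrature domain has a Schwarz function $S(z)$ to play the part
of $1/z$.  When such a domain is simply connected, Ebenfelt \cite{E}
showed that the solution is $h+\overline{H}$, where $h$ and $H$ are
rational in $z$ and $S(z)$.

Bell \cite[Theorem~3.1]{B13} found the form that this result takes on
an $n$-connected quadrature domain: it remains true modulo $n-1$ fixed
functions with algebraic derivatives.  This is the central theorem
proved in \cite{B13}.  The mapping theorem in the title of that paper,
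which comes from \cite{BGS}, carries its consequences to other domains.

Bell's proof starts from a formula for harmonic extensions in terms of
the Szeg\H o projection.  Behind the formula stand the boundary
regularity of that projection, the non-vanishing of the Garabedian
kernel, the existence of a point at which the Szeg\H o kernel has
$n-1$ simple zeroes, and the solvability of a linear system attached
to those zeroes.  Bell later gave a second argument
\cite[\S\S2--3]{B15}, which expands the data in derivatives of the
Szeg\H o and Garabedian kernels and removes the resulting poles with
derivatives of the Green's function.  It needs the same facts about
the zeroes of the two kernels.  An approach through the Bergman kernel
is sketched in \cite[\S6]{B22}.

The purpose of this paper is to show that all of this kernel theory
can be replaced by one observation.  The fractions $1/(z-w)$, with $w$
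off the boundary, span a dense set of boundary data, and those with
$w$ outside the domain produce no periods.  Hence $n-1$ fractions with
$w$ inside the domain are enough to cancel the periods of any data.
We take the classical solvability of the Dirichlet problem as known,
whereas the kernel method constructs the solution along the way.

Several of the ingredients are due to others.  Cancelling periods with
singular terms is an old device (see, for example, \cite{K}), and the
density argument is that of Hartogs and Rosenthal \cite{HR}.  The
decomposition (\ref{split}) below, with poles at the zeroes of the
Szeg\H o kernel, is Bell's \cite[Theorem~14.1]{B92}, and we pass from
boundary identities to the double as he does in \cite{B13}.  The
closest relative of our Lemma~\ref{lemP} is in \cite[\S4]{B15}, where
density of rational data is used to show that an equivalent period
matrix is non-singular.  There the fact is deduced from the kernel
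solution of the Dirichlet problem.  Our contribution is to prove it
first, directly, and to derive the theorem from it.

In \S\ref{sec2}, we collect the background.  In \S\ref{sec3}, we state
and prove Bell's theorem together with its version for smooth domains.
In \S\ref{sec4}, which is not needed for the proof, we show that the
auxiliary poles can be put almost anywhere, and in particular at the
points that Bell chose.  For the general theory of quadrature domains,
the reader may consult \cite{AS}, \cite{G}, and \cite{S}.

\section{Basic properties of quadrature domains and harmonic functions}
\label{sec2}

Throughout, $\Om$ is a bounded domain whose boundary $b\Om$ consists
of $n$ disjoint $C^\infty$ smooth Jordan curves.  We fix points
$b_1,\dots,b_{n-1}$, one interior to each hole of $\Om$.  Sums over
$j$ or $k$ run from $1$ to $n-1$.

Let $\M$ be the class of meromorphic functions on $\Om$ that have
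finitely many poles and are $C^\infty$ smooth up to $b\Om$.  To say
that $f\in\M$ {\it extends to the double\/} of $\Om$ means that
$f=\overline{f^*}$ on $b\Om$ for some $f^*\in\M$.  Likewise, the form
$f\,dz$ extends to the double if $f\,dz=\overline{f^*\,dz}$ along
$b\Om$ for some $f^*\in\M$.

The domain is an {\it area quadrature domain\/} if the area integral
of every integrable holomorphic function is a fixed finite linear
combination of values of the function and its derivatives at points
of $\Om$.  As in \cite{B13}, the words ``without cusps'' indicate that
the boundary is smooth in the sense above.  We use the same two facts
about such domains that Bell does; see \cite{AS} and \cite{G}.
\begin{enumerate}
\item[(Q1)] The boundary is real analytic, and there is a function
$S$, meromorphic near $\Obar$, with $S(z)=\bar z$ on $b\Om$.
\item[(Q2)] Every function that extends to the double is a rational
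function of $z$ and $S(z)$, and is algebraic.
\end{enumerate}
(The reason for (Q2) is brief.  By (Q1), both $z$ and $S$ extend to
the double.  The extension of $z$ takes large values only on the back
side, where the extension of $S$ is the one-to-one function $\bar z$.
So $S$ separates the points of a generic fiber of $z$, which is the
standard condition for two functions to generate the function field
of a compact Riemann surface.)

For complex valued $\varphi\in C(b\Om)$, let $E\varphi$ denote the
solution to the Dirichlet problem with data $\varphi$.  If $\varphi$
is $C^\infty$ smooth, then $E\varphi\in C^\infty(\Obar)$
\cite[Theorem~8.14]{GT}.  On a quadrature domain, we shall need this
only when $\varphi$ is harmonic near $b\Om$, and then it is just
Schwarz reflection of $E\varphi-\varphi$.

Choose closed curves $\Gamma_1,\dots,\Gamma_{n-1}$ in $\Om$ so that
$\Gamma_j$ has winding number $\delta_{jk}$ about $b_k$.  Define the
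{\it period vector\/} $c(\varphi)=(c_1,\dots,c_{n-1})$ by
$$c_j=\frac{1}{\pi i}\int_{\Gamma_j}
\frac{\dee (E\varphi)}{\dee z}\,dz.$$
The linear map $c:C(b\Om)\to\C^{n-1}$ is continuous, by the maximum
principle and the interior estimates for harmonic functions.  The
logarithmic conjugation theorem (see \cite{A}) says that
\begin{equation}
\label{log}
E\varphi=h+\overline{H}+\sum_j c_j\ln|z-b_j|,
\end{equation}
where $h$ and $H$ are holomorphic on $\Om$.  Indeed, the holomorphic
function
$$\frac{\dee (E\varphi)}{\dee z}-\sum_j\frac{c_j}{2(z-b_j)}$$
has no periods, so it has a primitive $h$, and then $\dee/\dee z$
annihilates $E\varphi-h-\sum c_j\ln|z-b_j|$.  This also shows that $h$
and $H$ are smooth up to the boundary when $E\varphi$ is.  Conversely,
differentiating and integrating over $\Gamma_j$ shows that the
coefficients in any formula of the type (\ref{log}) are the entries
of $c(\varphi)$.

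\section{The Dirichlet problem on quadrature domains}
\label{sec3}

If $n=1$, there are no logarithms in (\ref{log}), and the boundary
identity $h+\overline{H}=R(z,\bar z)$ shows at once that $h$ and $H$
extend to the double.  This is the first proof of Ebenfelt's theorem
given in \cite{B13}.  If $n>1$, we want to correct each logarithm so
that it vanishes on the boundary and drops out of that identity.  The
price is $n-1$ simple poles, and the outcome is Bell's theorem.

\begin{thm}
\label{thmA}
Let $\Om$ be a bounded $n$-connected area quadrature domain without
cusps.  There are points $a_1,\dots,a_{n-1}$ in $\Om$ and functions
$h_j$, $H_j$, $1\le j\le n-1$, with the following property.  For every
rational function $\psi=R(z,\bar z)$ without singularities on $b\Om$,
there are functions $h_0$, $H_0$ and complex constants $c_j$ such that
\begin{equation}
\label{main}
E\psi=h_0+\overline{H_0}+
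\sum_j c_j\left(h_j+\overline{H_j}+\ln|z-b_j|\right),
\end{equation}
and the following statements hold.
\begin{enumerate}
\item[(i)] For $0\le j\le n-1$, the function $H_j$ is holomorphic on
$\Om$, the function $h_j$ is holomorphic except for at most simple
poles at the $a_k$, and both are $C^\infty$ smooth up to $b\Om$.
\item[(ii)] The $c_j$ are the unique constants for which
$h_0+\sum c_jh_j$ has no poles in $\Om$.
\item[(iii)] The functions $h_0$ and $H_0$, and the derivatives $h_j'$
and $H_j'$ for $j\ge1$, are rational in $z$ and $S(z)$, and are
algebraic.
\end{enumerate}
\end{thm}

The quadrature property enters only at the very end.  Before that
point, the argument proves the companion result
\cite[Theorem~3.2]{B13}.

\begin{thm}
\label{thmB}
Let $\Om$ be any bounded domain bounded by $n$ disjoint $C^\infty$
smooth Jordan curves.  The conclusion of Theorem~\ref{thmA} holds for
all $\psi$ that are boundary values of functions in $\M$ that extend
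to the double, with {\rm(iii)} replaced by
\begin{enumerate}
\item[(iii$'$)] The functions $h_0$ and $H_0$ extend to the double.
So do the forms $A_j\,dz$ and $B_j\,dz$ for $j\ge1$, where
$$A_j=h_j'+\frac{1}{2(z-b_j)}\quad\text{and}\quad
B_j=H_j'+\frac{1}{2(z-b_j)}.$$
\end{enumerate}
\end{thm}

(The preprint of \cite{B13} states this with minus signs in $A_j$ and
$B_j$.  The proof there gives the plus signs shown here.)

Both theorems come from the following lemma.

\begin{lem}
\label{lemP}
There are points $a_1,\dots,a_{n-1}$ in $\Om$ such that the period
vectors of the fractions $1/(z-a_k)$ form a basis for $\C^{n-1}$.
\end{lem}

\begin{proof}
Given $v\in\C^{n-1}$, take a smooth compactly supported function
$\varphi$ on $\C$ that equals $\sum v_j\ln|z-b_j|$ on $\Obar$, so that
$c(\varphi)=v$.  The Cauchy--Pompeiu formula gives
$$\varphi(z)=\frac1\pi\iint_{\C}
\frac{\dee\varphi}{\dee\bar w}\,\frac{dA(w)}{z-w}.$$
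Deleting a thin neighborhood $U$ of $b\Om$ from the region of
integration changes the integral uniformly little, because
$\iint_U|z-w|^{-1}dA\le2\sqrt{\pi\operatorname{area}(U)}$.  What
remains is a uniform limit on $b\Om$ of Riemann sums.  Thus $\varphi$
is a uniform limit on $b\Om$ of linear combinations of fractions
$1/(z-w)$ with $w\notin b\Om$.  If $w\notin\Obar$, the fraction is
holomorphic on $\Om$ and its period vector is zero.  Since $c$ is
continuous and subspaces of $\C^{n-1}$ are closed, $v$ lies in the
span of the period vectors of the fractions with $w\in\Om$.  These
vectors therefore span $\C^{n-1}$, and we select a basis from them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Take the $a_k$ from Lemma~\ref{lemP}.  Given
$\varphi\in C^\infty(b\Om)$, choose $r=\sum\lambda_k/(z-a_k)$ with
$c(r)=c(\varphi)$.  By (\ref{log}), $E(\varphi-r)=g+\overline{G}$,
where $g$ and $G$ are holomorphic on $\Om$ and smooth up to the
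boundary.  Hence
\begin{equation}
\label{split}
\varphi=(g+r)+\overline{G}\qquad\text{on }b\Om.
\end{equation}
Apply this to $\varphi=-\ln|z-b_j|$, and put $h_j=g+r$ and $H_j=G$.
Then
\begin{equation}
\label{zero}
h_j+\overline{H_j}+\ln|z-b_j|=0\qquad\text{on }b\Om.
\end{equation}

Now, given $\psi$, write $E\psi=h+\overline{H}+\sum c_j\ln|z-b_j|$ as
in (\ref{log}), and set
$$h_0=h-\sum_j c_jh_j\quad\text{and}\quad
H_0=H-\sum_j\bar c_jH_j.$$
Formula (\ref{main}) and statement (i) hold by construction, and
$h_0+\sum c_jh_j=h$ has no poles.  Suppose that $h_0+\sum d_jh_j$ has
no poles either.  Replacing $c_j$ by $d_j$ on the right side of
(\ref{main}) then gives a harmonic function, whose boundary values are
still $\psi$ by (\ref{zero}).  This is another formula of the type
(\ref{log}) for $E\psi$, so $d_j=c_j$.  This proves (ii).

By (\ref{main}) and (\ref{zero}), $h_0+\overline{H_0}=\psi$ on $b\Om$.
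By hypothesis, $\psi=f=\overline{f^*}$ on $b\Om$ for some $f$ and
$f^*$ in $\M$.  Therefore
$$h_0=\overline{f^*-H_0}\quad\text{and}\quad
H_0=\overline{f-h_0}\qquad\text{on }b\Om,$$
and so $h_0$ and $H_0$ extend to the double.  Finally, differentiating
(\ref{zero}) along the boundary gives
\begin{equation}
\label{forms}
A_j\,dz=-\overline{B_j\,dz},\quad\text{or equivalently,}\quad
B_j\,dz=-\overline{A_j\,dz}.
\end{equation}
This completes the proof of (iii$'$).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
On the boundary, $\psi=R(z,S(z))=R(\overline{S(z)},\bar z)$.  The first
expression is meromorphic near $\Obar$ and the second is
antimeromorphic, so Theorem~\ref{thmB} applies.  Differentiating
$z=\overline{S(z)}$ along $b\Om$ gives $dz=\overline{S'\,dz}$, and in
particular $|S'|=1$ there.  Dividing (\ref{forms}) by this identity,
we find that
$$A_j=-\overline{B_j/S'}\quad\text{and}\quad
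B_j=-\overline{A_j/S'}\qquad\text{on }b\Om.$$
So the functions $A_j$ and $B_j$ extend to the double, as do $h_0$ and
$H_0$.  Since $h_j'$ and $H_j'$ differ from $A_j$ and $B_j$ by a
rational function of $z$, statement (iii) follows from (Q2).
\end{proof}

\section{The location of the poles}
\label{sec4}

Call $(a_1,\dots,a_{n-1})$ {\it admissible\/} if it satisfies the
conclusion of Lemma~\ref{lemP}.  The proofs above work for every
admissible choice.  The determinant of the $n-1$ period vectors is a
holomorphic function on $\Om^{n-1}$, and the lemma says that it is not
identically zero.  Almost every choice is therefore admissible.  For
example, all the poles can be put in any given disc in $\Om$.

Bell puts the poles at the zeroes of the Szeg\H o kernel
${\mathcal S}_a$, where $a\in\Om$ is chosen so that there are $n-1$
distinct zeroes.  To see that his choice is covered, we need only know
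that ${\mathcal S}_a$ is holomorphic on $\Om$ and smooth up to the
boundary, and that
$$F(a)=\int_{b\Om}F\,\overline{{\mathcal S}_a}\,ds$$
for all $F$ with these two properties (see \cite{B92}).

\begin{lem}
\label{lemS}
If $a_1,\dots,a_{n-1}$ are distinct zeroes of ${\mathcal S}_a$ in
$\Om$, then they are admissible.
\end{lem}

\begin{proof}
Suppose that $r=\sum\lambda_k/(z-a_k)$ has period vector zero.  By
(\ref{log}), $r-g=\overline{G}$ on $b\Om$, where $g$ and $G$ are
holomorphic and smooth up to the boundary.  We may move a constant
from $\overline{G}$ to $g$ so that $G(a)=0$.  The function
$F=(r-g){\mathcal S}_a$ has no poles, and so
$$\int_{b\Om}|F|^2\,ds=
\int_{b\Om}FG\,\overline{{\mathcal S}_a}\,ds=F(a)G(a)=0.$$
Hence $F\equiv0$.  Since ${\mathcal S}_a\not\equiv0$, it follows that
$r=g$ is holomorphic on $\Om$, and every $\lambda_k$ is zero.
\end{proof}

We close by noting that, once admissible points are fixed, the
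decomposition (\ref{split}) is unique up to additive constants.
Indeed, if $g+r+\overline{G}=0$ on $b\Om$, then $c(r)=0$, so $r=0$.
Then $g=-\overline{G}$ on $\Om$, and both functions are constant.  The
pairs $(h_0,H_0)$ and $(h_j,H_j)$, here and in \cite{B13}, are such
decompositions of $\psi$ and $-\ln|z-b_j|$.  With Bell's choice of
points, the functions constructed in \S\ref{sec3} therefore agree, up
to constants, with the ones he obtains from the Szeg\H o projection.

\end{document}
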